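\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\PSSRT}{\mathrm{PSSRT}}
\newcommand{\SST}{\mathrm{SST}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bD}{\mathbb D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The master relation via Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof, in the Chow ring of the moduli space of stable curves, of the master relation of Blot, Sauvaget, and Shadrin. Virtual localization is replaced by the vanishing of the Chern classes of a vector bundle above its rank.
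\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of the \emph{master relation} in $R^*(\oM_{g,n+m})$. This relation was conjectured by Blot, Lewa\'nski, and Shadrin~\cite[Conjecture 3.4]{BLS} and established by Blot, Sauvaget, and Shadrin~\cite{BSS}. By~\cite{BLS} it is equivalent to the generalized $A=B$ relations of~\cite{BGR19,BS22}. These in turn give the polynomiality of the Dubrovin--Zhang hierarchies and their equivalence with the double ramification hierarchies; for these applications see~\cite[Section 4]{BS22}.

We know of two earlier arguments. The one in~\cite{BLS} gives the relation only in the Gorenstein quotient. The one in~\cite{BSS} extends a localization computation from~\cite{BS22} and gives the relation itself. It rests on the equivariant virtual class of relative stable maps to $\mathbb P^1$, the localization theorem of Graber and Vakil~\cite{GV}, and the evaluation of the rubber contributions and of an obstruction Euler class on the fixed loci. None of this is needed here. We use Grothendieck--Riemann--Roch, Serre duality, and basic intersection theory. The double ramification cycle enters only through its standard description on curves of compact type.

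The idea is as follows. Let $\pi$ be the universal curve, $Y$ the divisor of the last $m$ marked points, and $L$ the line bundle that defines the Abel--Jacobi section. We look at the Chern classes of
\[
R\pi_*(L\otimes\omega_\pi(Y))-R\pi_*L .
\]
Multiplication by a differential shows that they are the Chern classes of a vector bundle of rank $2g-1+m$, whose Euler class is $\lambda_g\DR_g$ for $m=1$ and zero for $m\geq2$ (Proposition~\ref{prop:pole}). Grothendieck--Riemann--Roch writes the same classes as a sum over star trees (Proposition~\ref{prop:star}). The master relation follows by comparing the two.

\subsection{Sources of the ideas}
The Riemann--Roch computation is Mumford's~\cite{Mumford}. Complexes given by multiplication by a one-form come from the generic vanishing theory of Green and Lazarsfeld~\cite{GL}. Our use of residues adapts the usual proof that $\lambda_g$ vanishes outside compact type. The boundary twist defining $L$ is the standard one, see~\cite{Hain,MW}. Chern classes of $R\pi_*L$ were used to study the zero section of the Jacobian and Brill--Noether classes in~\cite{Dudin,PRZ}, and twisting by one divisor at a time is in the spirit of the wall-crossing in~\cite{AP}.

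\subsection{Conventions}
We work over $\mathbb C$ with rational Chow groups $A^*\supset R^*$, and use the intersection theory of~\cite{Fulton}, extended to stacks in~\cite{Vistoli,Kresch}. Let $J\to\mathcal M^{\ct}_{g,k}$ be the family of Jacobians over the curves of compact type; it parametrizes line bundles of degree zero on every component. For integers $b_1,\dots,b_k$ with sum zero, let $\AJ$ be the section of $J$ given on smooth curves by $\cO(\sum b_ix_i)$. By~\cite{MW} (see also~\cite{Holmes}),
\begin{equation}\label{eq:DR}
\DR_g(b_1,\dots,b_k)|_{\mathcal M^{\ct}_{g,k}}=\AJ^*[0],
\end{equation}
where $[0]$ is the class of the zero section. The right-hand side does not change under $b\mapsto-b$. As usual, $\lambda_g\DR_g(b)$ is regarded as a polynomial in $b$~\cite{Hain}.

\section{The master relation}

\subsection{Definition} We recall the definitions from~\cite{BLS,BSS}.

\subsubsection{Pre-stable star rooted trees}
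Let $g\geq0$ and $n,m\geq1$, with $2g-2+n+m>0$. The first $n$ legs (or marked points) are called \emph{regular} and carry weights $a_1,\dots,a_n$. The last $m$ are called \emph{frozen}. We put $a=a_1+\dots+a_n$.

An element $T$ of $\PSSRT_{g,n,m}$ is a tree with these $n+m$ legs, with genera $g(v)\geq0$ at the vertices adding up to $g$, and with a root $v_r$, such that:
\begin{itemize}
\item every edge $e\in E(T)$ joins $v_r$ to another vertex $v_e$;
\item the legs at $v_r$ are exactly the frozen legs;
\item every $v_e$ carries at least one regular leg.
\end{itemize}
Let $I_e$ be the set of legs at $v_e$ and $a(e)=\sum_{i\in I_e}a_i$. Such a tree has no automorphisms, and a vertex is unstable exactly when it has genus $0$ and valence $2$.

\subsubsection{Classes assigned to a tree}
Let $\psi_e^-$ and $\psi_e^+$ be the $\psi$-classes at the halves of $e$ attached to $v_r$ and to $v_e$, respectively. On the moduli spaces of the stable vertices put
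\[
\Psi(v_r)=\prod_{e\in E(T)}\frac1{1-a(e)\psi_e^-},\qquad
\bD(v_e)=\frac{\Lambda_e}{1-a(e)\psi_e^+},
\]
where $\Lambda_e=\lambda_{g(v_e)}\DR_{g(v_e)}\big((a_i)_{i\in I_e},-a(e)\big)$ has degree $2g(v_e)$. At an unstable vertex with edge $e$, the class $\Psi$ or $\bD$ is declared to be $a(e)^{-1}$, placed in degree $-1$. Writing $\alpha_d$ for the degree $d$ part of $\alpha$, set
\[
\Xi(T)=u^{2g-2+m}\prod_{e\in E(T)}\frac{a(e)}u\cdot
(b_T)_*\Bigg(\sum_{d\geq-1}\frac{\Psi(v_r)_d}{(-u)^d}\otimes\bigotimes_{e\in E(T)}\sum_{d\geq-1}\frac{\bD(v_e)_d}{u^d}\Bigg).
\]
Here $b_T$ glues along the edges and contracts the unstable components. Finally, let $\Xi^m_{g,n}=\sum_{T\in\PSSRT_{g,n,m}}\Xi(T)$.

\subsection{Statement and proof}

\begin{theorem}[\cite{BSS}]\label{thm:main}
For $g\geq0$ and $n,m\geq1$ with $2g-2+n+m>0$,
\[
\Xi^m_{g,n}\in R^*(\oM_{g,n+m})\otimes_\QQ\QQ[a_1,\dots,a_n,u].
\]
\end{theorem}

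The proof occupies the rest of the note. It is convenient to allow $n=0$ when $m\geq2$. We write $M=\oM_{g,n+m}$ and $r=2g-2+m$. Fractions such as $1/(u-\beta)$, with $\beta$ a divisor class, are expanded in powers of $u^{-1}$; these expansions are finite.

\subsubsection{Passing to stable trees}
Let $\SST_{g,n,m}$ be the set of \emph{stable} star trees. They are defined as above, except that all vertices must be stable and the root may also carry regular legs. The one-vertex tree is included. On the moduli space of a vertex, the points corresponding to edges always count as \emph{frozen}. Put
\[
\Phi_0=u^{r}\prod_{i=1}^n\frac1{1+a_i\psi_i/u}\in A^*(M)[u,u^{-1}],
\]
and let $\Phi_0(v_r)$ be the same class for the moduli space of the root, which has $m+|E(T)|$ frozen points. Define
\[
\Theta^m_{g,n}=\sum_{T\in\SST_{g,n,m}}(b_T)_*\Big(\Phi_0(v_r)\prod_{e\in E(T)}R_e\Big),
\qquad
R_e=\frac{a(e)\Lambda_e}{(u+a(e)\psi_e^-)(u-a(e)\psi_e^+)}.
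\]
With $\Lambda=\lambda_g\DR_g(a_1,\dots,a_n,-a)$ we then have
\begin{equation}\label{eq:Xi}
\Xi^m_{g,n}=\Theta^m_{g,n}-\delta_{m,1}\frac{\Lambda}{u-a\psi_{n+1}}.
\end{equation}
Indeed, an unstable root occurs only for $m=1$, in a single tree, and that tree gives the last term. In the other trees, an unstable vertex $v_e$ contributes $\frac{a(e)}u\cdot\frac u{a(e)}=1$ and turns $e$ into a regular leg at the root. A stable vertex $v_e$, taken together with $a(e)/u$ and the factor of $e$ in $\Psi(v_r)$, contributes $u^{1-2g(v_e)}R_e$. These powers of $u$ combine with $u^{2g-2+m}$ to give the power of $u$ in $\Phi_0(v_r)$.

By~\eqref{eq:Xi}, $\Xi^m_{g,n}$ is tautological and polynomial in the $a_i$. So we may take the $a_i$ to be positive integers, and we must show that $\Xi^m_{g,n}\in A^*(M)[u]$.

\subsubsection{The class $\Phi$}
Let $\pi\colon\cC\to M$ be the universal curve, with regular sections $x_1,\dots,x_n$ and frozen sections $y_1,\dots,y_m$. Put $Y=\sum y_j$ and $K=c_1(\omega_\pi(Y))$, so that $\pi_*K=r$. The residue trivializes $\omega_\pi(Y)$ along $Y$, so $Ky_j=0$. For a divisor class $D$ on $\cC$ define
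\[
\Phi(D;u)=u^r\exp\pi_*\big(K\log(1-D/u)\big)\in A^*(M)[u,u^{-1}].
\]
The definition also makes sense after base change. It shows directly that, for a scalar $t$ and a divisor class $\beta$ on the base,
\begin{equation}\label{eq:shift}
\Phi(D+ty_j+\pi^*\beta;u)=\Phi(D;u-\beta),\qquad
\partial_u\Phi(D;u)=\Phi(D;u)\,\pi_*\frac K{u-D}.
\end{equation}
The $x_i$ are disjoint, and $\pi_*(Kx_i^k)=-(-\psi_i)^k$ for $k\geq1$. Hence
\begin{equation}\label{eq:Phi0}
\Phi\big(\textstyle\sum_i a_ix_i;u\big)=\Phi_0 .
\end{equation}

\begin{lemma}\label{lem:GRR}
If $L$ is a line bundle on $\cC$ with $c_1(L)=-D$, then
\[
\Phi(D;u)=\sum_{i\geq0}u^{r-i}\,c_i\big(R\pi_*(L\otimes\omega_\pi(Y))-R\pi_*L\big).
\]
\end{lemma}

\begin{proof}
The Todd class of $\pi$ is $w/(e^w-1)$, where $w=c_1(\omega_\pi)=K-Y$, plus a class pushed forward from the locus of nodes~\cite[\S5]{Mumford}. The residue trivializes $\omega_\pi(Y)$ up to sign along the nodes, so $K$ annihilates the second summand. Also $Kw^j=K^{j+1}$. Thus $(e^K-1)\mathrm{Td}(\pi)=K$, and by Grothendieck--Riemann--Roch the difference in the statement has Chern character $\pi_*(Ke^{-D})$. Now use $\log c=\sum_{k\geq1}(-1)^{k-1}(k-1)!\,\mathrm{ch}_k$.
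\end{proof}

A \emph{tail} of a stable curve is a side of a separating node that contains some regular points and no frozen ones. Its \emph{type} is the pair $\tau=(h,I)$ formed by its genus and its set of regular points, and its weight is $a_\tau=\sum_{i\in I}a_i$. Two tails of a curve are nested or disjoint, and a curve has at most one tail of each type. Let $C^+_\tau\subset\cC$ be the divisor swept out by the tails of type $\tau$, with $C_\tau^+=0$ if there are none. Set
\[
\ell=\sum_{i=1}^na_ix_i+\sum_\tau a_\tau C^+_\tau,\qquad \Phi^m_{g,n}(u)=\Phi(\ell;u).
\]

\subsubsection{The pole of $\Phi$}

\begin{proposition}\label{prop:pole}
The class $\displaystyle\Phi^m_{g,n}(u)-\delta_{m,1}\frac{\Lambda}{u-a\psi_{n+1}}$ is a polynomial in $u$.
\end{proposition}

\begin{proof}
Put $y=y_1$ and $L=\cO(ay-\ell)\otimes\pi^*(y^*\omega_\pi)^{\otimes a}$, so that $y^*L=\cO_M$. Let
\[
W=R\pi_*(L\otimes\omega_\pi(Y))-R\pi_*L(-y).
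\]
This class has rank $r+1$ and differs from the one in Lemma~\ref{lem:GRR} by $\cO_M$. By that lemma and~\eqref{eq:shift}, $\Phi^m_{g,n}(u)=\sum_i(u-a\psi_{n+1})^{r-i}c_i(W)$. So it suffices to prove
\begin{equation}\label{eq:goal}
c_i(W)=0\quad\text{for }i>r+1,\qquad c_{r+1}(W)=\delta_{m,1}\Lambda.
\end{equation}

\smallskip
\emph{Step 1: degrees.} Call a node \emph{free} if it is non-separating or has frozen points on both of its sides. We claim that $L$ has degree zero on every component $Z$ of a fibre that contains no free node.

The bundle $\cO(C_\tau^+)$ has degree $-1$ and $+1$ on the two components through the node of a tail of type $\tau$, with $-1$ on the one in the tail. It has degree $0$ on all other components. So every tail hanging off $Z$ adds its weight to $\deg_Z\ell$. If all frozen points lie on $Z$, this gives $\deg_Z\ell=a$. Otherwise they all lie beyond one node of $Z$. Then $y\notin Z$, and the side of this node that contains $Z$ subtracts its weight, so $\deg_Z\ell=0$. In both cases $\deg_ZL=0$.

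\smallskip
\emph{Step 2: adding a differential.} Let $p\colon E\to M$ be the total space of the vector bundle $\pi_*\omega_\pi(Y)$. Its points are pairs $(C,\eta)$. Let $E^\circ\subset E$ be the locus where $\eta$ has nonzero residue at every free node and, if $m\geq2$, also at $y$. We claim that $E^\circ$ is open and that the pull-back $A^*(M)\to A^*(E^\circ)$ is injective.

Let $b\colon B\to M$ be the gluing map of a boundary divisor with a free node or, if $m\geq 2$, the identity. The residue at that node, or at $y$, is a surjection $\mathrm{res}\colon b^*E\to\cO_B$. The complement of $E^\circ$ is the union of the images, under finite maps, of the finitely many subbundles $\ker(\mathrm{res})$, so it is closed. Every Chow class on $\ker(\mathrm{res})$ is pulled back from $B$. Its push-forward to $b^*E$ is therefore the divisor of the function $\mathrm{res}$ on a cycle pulled back from $B$, which is rationally equivalent to zero. By excision $A^*(E)=A^*(E^\circ)$, and $p^*$ is an isomorphism. Hence it is enough to prove~\eqref{eq:goal} on $E^\circ$.

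\smallskip
\emph{Step 3: a vector bundle.} The key observation is the following.
\begin{itemize}
\item[$(*)$] Let $(C,\eta)\in E^\circ$, and let $f$ be a nonzero section of $L|_C$ or of $L^{-1}|_C$ with $f\eta=0$. Then $f$ vanishes nowhere and $\eta=0$.
\end{itemize}
Indeed, suppose that $f\not\equiv0$ on a component $Z$. Then $\eta|_Z=0$, so $Z$ contains no free node. By Step 1, $f$ has no zeros on $Z$. Hence $f\not\equiv0$ on every component that meets $Z$, and $(*)$ follows because $C$ is connected.

On the universal curve over $E^\circ$ consider the complex in degrees $0$ and $1$
\[
\cK=\big[\,L(-y)\xrightarrow{\ \eta\ }L\otimes\omega_\pi(Y)\,\big].
\]
On a fibre, $\mathbb H^0(\cK)$ is the space of $f\in H^0(L(-y))$ with $f\eta=0$. By Serre duality, $\mathbb H^2(\cK)$ is dual to the space of $f\in H^0(L^{-1}(-Y))$ with $f\eta=0$. Both spaces are zero by $(*)$. Therefore $H=R^1\pi_*\cK$ is a vector bundle, its formation commutes with base change, and its class is the pull-back of $W$. It has rank $r+1$, which proves the first part of~\eqref{eq:goal}.

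\smallskip
\emph{Step 4: its Euler class.} The quotient of $[L\to L\otimes\omega_\pi(Y)]$ by $\cK$ is $L|_y=\cO_y$. Let $s$ be the section of $H$ that is the image of $1$ under the connecting map. After any base change, $s$ vanishes if and only if $L$ has a section $f$ with $f|_y=1$ and $f\eta=0$. By $(*)$ such an $f$ trivializes $L$. So the zero scheme of $s$ is the subscheme of $E^\circ$ where
\begin{equation}\label{eq:zeros}
L\text{ is trivial and }\eta=0.
\end{equation}
For $m\geq2$ this subscheme is empty, and so $c_{r+1}(H)=0$.

Let $m=1$. Then $E$ is the Hodge bundle, $r+1=2g$, and the free nodes are the non-separating ones. Let $M^{\ct}\subset M$ be the locus of compact type. The open set $E^{\ct}=p^{-1}(M^{\ct})$ lies in $E^\circ$, and the zero section $z\colon M\to E$ satisfies $z^{-1}(E^\circ)=M^{\ct}$. By~\eqref{eq:zeros}, $s$ vanishes only on $z(M^{\ct})$, so its localized Euler class~\cite[\S14.1]{Fulton} can be computed on $E^{\ct}$.

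By Step 1, $L$ has degree zero on all components over $M^{\ct}$, so it defines the section $\AJ$ for the weights $(-a_1,\dots,-a_n,a)$. The construction of $(H,s)$ used only these degrees and the trivialization along $y$. It therefore applies on $J\times_{M^{\ct}}E^{\ct}$ to the Poincar\'e bundle trivialized along $y$. It gives a bundle of rank $2g$ with a section, whose pull-back by $\AJ\times\mathrm{id}$ is $(H,s)$. By~\eqref{eq:zeros}, the zero scheme of this section is the zero section of $J\times_{M^{\ct}}E^{\ct}\to M^{\ct}$. It is smooth of codimension $2g$, so its fundamental class is the localized Euler class. Pulling back, the localized Euler class of $(H,s)$ is the refined class $\AJ^![0]$, placed on $z(M^{\ct})$.

Write $\DR=\DR_g(a_1,\dots,a_n,-a)$. By~\eqref{eq:DR} and the formula $z_*\alpha=p^*(\lambda_g\alpha)$,
\[
c_{2g}(H)=z_*\big(\DR|_{M^{\ct}}\big)=(z_*\DR)|_{E^\circ}=p^*(\lambda_g\DR)|_{E^\circ}.
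\]
This completes the proof of~\eqref{eq:goal}.
\end{proof}

\subsubsection{Expansion of $\Phi$ in star trees}
For an edge $e$ of a stable star tree, let $\Phi_e(u)$ be the class $\Phi^1_{g(v_e),|I_e|}(u)$ on the moduli space of $v_e$, with weights $(a_i)_{i\in I_e}$. Put
\[
F_e=-\int_0^{a(e)}(\partial_u\Phi_e)\big(u+t(\psi_e^-+\psi_e^+)\big)\,dt .
\]
The integrand is a polynomial in $t$.

\begin{proposition}\label{prop:star}
We have $\displaystyle\Phi^m_{g,n}=\sum_{T\in\SST_{g,n,m}}(b_T)_*\Big(\Phi_0(v_r)\prod_{e\in E(T)}F_e\Big)$.
\end{proposition}

\begin{proof}
We add the divisors $a_\tau C_\tau^+$ one at a time, starting with the smallest tails. List all types $(h,I)$ with $h\leq g$ and $I\subset\{1,\dots,n\}$ in order of non-decreasing $h+|I|$. For an initial segment $S$ of the list let $\ell_S=\sum a_ix_i+\sum_{\sigma\in S}a_\sigma C_\sigma^+$. We claim that $\Phi(\ell_S;u)$ is the part of the sum over those trees in which every $(g(v_e),I_e)$ belongs to $S$.

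We prove this by induction on $|S|$, simultaneously for all moduli spaces of genus at most $g$ with any subset of the regular points and any positive number of frozen points. For $S=\emptyset$ the claim is~\eqref{eq:Phi0}.

Let $\tau$ be the next type after $S$. If there are no tails of type $\tau$, neither side changes. Otherwise the curves with such a tail form a smooth divisor
\[
\iota\colon\Delta=M^-\times M^+\hookrightarrow M,
\]
where $M^+$ is the moduli space of the tail. Call the corresponding edge $e$. We have $\pi^*\Delta=C^-+C^+$, where $C^+=C_\tau^+$ and $\pi^\pm\colon C^\pm\to\Delta$ are pulled back from the universal curves of $M^\pm$. They meet along the sections $q^\pm$ given by the node. Since $q^\pm$ count as frozen, $K$ restricts to the class $K$ of each side.

Put $D_t=\ell_S+tC^+$. By the choice of the order, a tail with type in $S$ cannot contain the tail of type $\tau$, so it lies inside it or is disjoint from it. Moreover, all types of tails for $M^+$ belong to $S$. Distinct boundary divisors of $\cC=\oM_{g,n+m+1}$ meet transversally. Hence $\ell_S$ restricts on $C^-$ to the divisor $\ell_S^-$ defined in the same way for $M^-$, and on $C^+$ to the full divisor $\ell^+$ for $M^+$. Using $\Delta|_\Delta=-\psi_e^--\psi_e^+$, we get
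\[
D_t|_{C^-}=\ell_S^-+tq^-,\qquad D_t|_{C^+}=\ell^+-tq^+-t(\psi_e^-+\psi_e^+).
\]
Over $\Delta$, the push-forward $\pi_*$ is the sum of $\pi^-_*$ and $\pi^+_*$. So~\eqref{eq:shift} gives
\[
\iota^*\Phi(D_t;u)=\Phi(D_t|_{C^-};u)\,\Phi(D_t|_{C^+};u)=\Phi(\ell_S^-;u)\,\Phi_e\big(u+t(\psi_e^-+\psi_e^+)\big).
\]
Differentiate the definition of $\Phi(D_t;u)$ in $t$, and apply the projection formula and the second identity in~\eqref{eq:shift}:
\begin{align*}
\partial_t\Phi(D_t;u)
&=-\Phi(D_t;u)\;\iota_*\pi^+_*\frac{K}{u-D_t|_{C^+}}\\
&=-\iota_*\Big(\Phi(\ell_S^-;u)\,(\partial_u\Phi_e)\big(u+t(\psi_e^-+\psi_e^+)\big)\Big).
\end{align*}
Integration from $0$ to $a_\tau=a(e)$ yields
\[
\Phi(\ell_{S\cup\{\tau\}};u)=\Phi(\ell_S;u)+\iota_*\big(\Phi(\ell_S^-;u)\,F_e\big).
\]
By the induction hypothesis for $M^-$, the last term is the sum over the trees that have one non-root vertex of type $\tau$ and all others of types in $S$. This proves the claim.
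\end{proof}

\subsubsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:pole}, $\Phi_e(u)$ is $\Lambda_e/(u-a(e)\psi_e^+)$ plus a polynomial in $u$. The contribution of this fraction to $F_e$ is
\[
\int_0^{a(e)}\frac{\Lambda_e\,dt}{\big(u-a(e)\psi_e^++t(\psi_e^-+\psi_e^+)\big)^2}
=\frac{a(e)\Lambda_e}{(u-a(e)\psi_e^+)(u+a(e)\psi_e^-)}=R_e .
\]
Thus $F_e=R_e+P_e$, where $P_e$ is a polynomial in $u$ and $\psi_e^-$ with coefficients in the Chow ring of the moduli space of $v_e$.

Substitute this in Proposition~\ref{prop:star}, expand the product, and in each term contract the edges that carry $R_e$. The result is a stable star tree whose edges carry $P_e$. The contracted part is an arbitrary stable star tree for the moduli space of the new root, with the remaining edges as frozen legs. Summing over the contracted part gives the class $\Theta$ of that moduli space, which we denote by $\Theta(v_r)$. Therefore
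\begin{equation}\label{eq:final}
\Phi^m_{g,n}=\Theta^m_{g,n}+\sum_{\substack{T\in\SST_{g,n,m}\\E(T)\neq\emptyset}}(b_T)_*\Big(\Theta(v_r)\prod_{e\in E(T)}P_e\Big).
\end{equation}

We now show by induction on $2g-2+n+m$ that $\Theta^m_{g,n}-\Phi^m_{g,n}$ is a polynomial in $u$. In each term of the sum in~\eqref{eq:final}, the root has a smaller value of $2g-2+n+m$ and at least two frozen points. By the induction hypothesis and Proposition~\ref{prop:pole}, $\Theta(v_r)$ is a polynomial in $u$. So the whole sum is a polynomial in $u$, which completes the induction.

Finally, by~\eqref{eq:Xi},
\[
\Xi^m_{g,n}=\big(\Theta^m_{g,n}-\Phi^m_{g,n}\big)+\Big(\Phi^m_{g,n}-\delta_{m,1}\frac{\Lambda}{u-a\psi_{n+1}}\Big),
\]
and the second summand is a polynomial in $u$ by Proposition~\ref{prop:pole}.
\end{proof}

\begin{remark}
For $m=1$, the coefficient of $u^{-1}$ in Proposition~\ref{prop:pole} gives the closed formula
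\[
\lambda_g\DR_g(a_1,\dots,a_n,-a)=\Big(\exp\pi_*\big(K\log(1-\ell)\big)\Big)_{2g}\in A^{2g}(\oM_{g,n+1}).
\]
For $g=n=1$ we have $\ell=ax_1$, and the formula reads $\lambda_1\DR_1(a,-a)=a^2\psi_1^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} A.~Abreu, N.~Pagani, \emph{Wall-crossing of universal Brill--Noether classes}, arXiv:2303.16836.

\bibitem{BLS} X.~Blot, D.~Lewa\'nski, S.~Shadrin, \emph{On the strong DR/DZ equivalence conjecture}, arXiv:2405.12334.

\bibitem{BSS} X.~Blot, A.~Sauvaget, S.~Shadrin, \emph{The master relation for polynomiality and equivalences of integrable systems}, Bull. Lond. Math. Soc. \textbf{57} (2025), 599--604.

\bibitem{BGR19} A.~Buryak, J.~Gu\'er\'e, P.~Rossi, \emph{DR/DZ equivalence conjecture and tautological relations}, Geom. Topol. \textbf{23} (2019), 3537--3600.

\bibitem{BS22} A.~Buryak, S.~Shadrin, \emph{Tautological relations and integrable systems}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Article 12.

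\bibitem{Dudin} B.~Dudin, \emph{Compactified universal Jacobian and the double ramification cycle}, arXiv:1505.02897.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GV} T.~Graber, R.~Vakil, \emph{Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. \textbf{130} (2005), 1--37.

\bibitem{GL} M.~Green, R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem{Hain} R.~Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, Handbook of moduli, Vol.~I, International Press, 2013, 527--578.

\bibitem{Holmes} D.~Holmes, \emph{Extending the double ramification cycle by resolving the Abel--Jacobi map}, J. Inst. Math. Jussieu \textbf{20} (2021), 331--359.

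\bibitem{Kresch} A.~Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. \textbf{138} (1999), 495--536.

\bibitem{MW} S.~Marcus, J.~Wise, \emph{Stable maps to rational curves and the relative Jacobian}, arXiv:1310.5981.

\bibitem{Mumford} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, Arithmetic and geometry, Vol.~II, Birkh\"auser, 1983, 271--328.

\bibitem{PRZ} N.~Pagani, A.~T.~Ricolfi, J.~van Zelm, \emph{Pullbacks of universal Brill--Noether classes via Abel--Jacobi morphisms}, arXiv:1809.10668.

\bibitem{Vistoli} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989), 613--670.

\end{thebibliography}

\end{document}
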